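# Symplectic potentials on multiplicity-free Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abreu parametrized the invariant Kähler metrics on a compact toric manifold by smooth functions on the moment polytope that satisfy a determinant condition. We extend his theorem from tori to all compact connected Lie groups. It holds on every compact multiplicity-free Kähler manifold, that is, on every smooth projective spherical variety with any Kähler class. The admissible functions form an open convex set, defined by one explicit determinant inequality. Consequently any two invariant Kähler metrics in a class are joined by a smooth Mabuchi geodesic, and the toric formulas for the K-energy and the scalar curvature extend to all smooth projective spherical varieties.

## 1. Introduction

### 1.1. Known results

Let $P=\{\ell_r\ge0\}$ be a Delzant polytope, and let $g_P=\frac12\sum\ell_r\log\ell_r$ be Guillemin's potential. Abreu [1, Theorem 2.8] proved that, up to equivariant symplectomorphism, the compatible toric complex structures are given by the potentials $g=g_P+h$ such that:

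- $h$ is smooth on $P$;
- $\nabla^2g>0$ in the interior;
- $\det(\nabla^2g)\prod\ell_r$ is smooth and positive on $P$.

This description underlies Guan's smooth toric geodesics [16] and Donaldson's formula for the K-energy [13].

For abelian symmetry, the theorem has been extended to orbifolds [2, 4]. Fernandes and Mol [15] extended it to toric actions of symplectic torus bundles on possibly noncompact manifolds.

The nonabelian analogues of toric Kähler manifolds are the multiplicity-free ones, which are exactly the smooth projective spherical varieties [7, 18]. Donaldson [14] drew attention to this setting. Parts of the toric theory are known for toric bundles [16, 14] and for group compactifications [3, 22]. The most general result I know is due to Delcroix [11]. On polarized *horosymmetric* varieties he associates convex functions to invariant metrics and computes their curvature and, under further hypotheses, the K-energy. He writes that it "seems a very challenging problem to do this uniformly for all spherical varieties".

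Smooth Mabuchi geodesics have been constructed from imaginary-time Hamiltonian flows in three other situations:

- for short times and real-analytic data [23];
- for convex functions of a torus moment map [21];
- on cotangent bundles of compact groups and symmetric spaces [5, 6].

In general the geodesic between two Kähler metrics is $C^{1,1}$ [8, 9] but need not be smooth [20].

This paper treats all smooth projective spherical varieties at once, including the exact condition for smoothness along the singular orbits. No classification is used.

### 1.2. Setting

Let $(M,\omega,J)$ be a compact connected Kähler manifold of complex dimension $n$. Put $g=\omega(\cdot,J\cdot)$ and $dV=\omega^n/n!$. Our conventions are
$$\iota_{X_h}\omega=-dh,\qquad X_h=J\nabla h,\qquad d^cf=-df\circ J=\iota_{\nabla f}\omega .$$

Let a compact connected Lie group $K$ act holomorphically on $M$, with equivariant moment map $\mu$. Identify $\mathfrak k^*$ with $\mathfrak k$ by an invariant inner product. Thus $\mu^\xi=\langle\mu,\xi\rangle$ generates the vector field $\xi_M$. Put
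$$\mathcal H^K=\{\varphi\in C^\infty(M)^K:\ \omega_\varphi=\omega+dd^c\varphi>0\}.$$

Let $\mathcal A$ be the centre of the Poisson algebra $C^\infty(M)^K$. It contains $F\circ\mu$ for every smooth invariant function $F$ on $\mathfrak k$. The action is **multiplicity-free** if $\mathcal A=C^\infty(M)^K$.

On $T_{\mathbb C}M$ consider the Hermitian form $q(v,w)=-i\omega(v,\bar w)$. Compatible almost complex structures correspond, through their $(1,0)$-bundles, to complex Lagrangian subbundles on which $q$ is positive definite. We call such Lagrangians *positive*. Let $L_0=T^{1,0}_JM$, and let $\Pi=\frac12(1-iJ)$ be the projection onto $L_0$.

Given $h\in\mathcal A$ and $x\in M$, there is $\xi\in\mathfrak k$ such that $x$ is a critical point of $h-\mu^\xi$ (Lemma 2.1). Define $A\in\mathfrak{sp}(T_xM)$ by
$$\omega(Av,w)=\operatorname{Hess}_x(h-\mu^\xi)(v,w),$$
and put
$$L_h(x)=e^{iA}L_0(x),\qquad 
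\delta_h(x)=e^{-\operatorname{tr}(JA)}\,\det\big(\Pi e^{2iA}|_{L_0(x)}\big).\tag{1.1}$$
Neither depends on the choice of $\xi$. In general $\xi$ cannot be chosen continuously in $x$, so the regularity of these objects has to be proved. Define
$$\mathcal S=\{h\in\mathcal A:\ \delta_h>0\text{ on }M\}.$$

### 1.3. Results

Two invariant compatible complex structures have the same *type* if they are related by an equivariant biholomorphism that preserves $[\omega]$. A toric manifold has only one type [1, Appendix]. For nonabelian $K$ there can be several; the possible complex varieties are classified in [10]. Since the reference structure $J$ is arbitrary, the following theorem describes each type completely.

**Theorem A.** *Suppose that the action is multiplicity-free.*

1. *For every $h\in C^\infty(M)^K$, the function $\delta_h$ is real and smooth. The set $\mathcal S$ is convex, and open in the $C^\infty$ topology.*
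2. *$L_h$ is everywhere positive if and only if $h\in\mathcal S$. It then defines a smooth, invariant, integrable compatible complex structure $J_h$. Moreover $J_h=J_k$ if and only if $\mathcal L_{X_{h-k}}J=0$.*
3. *There is a bijection $\Lambda:\mathcal H^K\to\mathcal S$ such that $(M,\omega_\varphi,J)$ and $(M,\omega,J_{\Lambda(\varphi)})$ are equivariantly isomorphic Kähler manifolds. Both $\Lambda$ and $\Lambda^{-1}$ send smooth families to smooth families.*
4. *Up to equivariant symplectomorphism, the invariant compatible complex structures of the same type as $J$ are exactly the $J_h$ with $h\in\mathcal S$.*

The next theorem expresses $\delta_h$ and $\Lambda$ on the moment polytope $P=\mu(M)\cap\mathfrak t_+$. We use the following standard facts about multiplicity-free actions (see [19, §2]).

- The moment map induces a homeomorphism $M/K\to P$.
- Over the relative interior $P^\circ$, the quotient map is a smooth submersion defined on a dense open set. So an invariant smooth function is a continuous function on $P$ that is smooth on $P^\circ$.
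- The push-forward of $dV$ is a constant multiple of $\varpi\,d\lambda$. Here $\varpi(\lambda)=\prod\langle\alpha,\lambda\rangle$, with the product over the positive roots that do not vanish identically on $P$.

Roots are normalized by $[\xi,e]=i\langle\alpha,\xi\rangle e$ for $\xi\in\mathfrak t$ and $e\in\mathfrak g_\alpha\subset\mathfrak k_{\mathbb C}$.

**Theorem B.** *Suppose that the action is multiplicity-free.*

1. *Let $\mu(x)=\lambda\in P^\circ$. For $v\in L_0(x)$, write $d\mu(v)=m_0+\sum m_\alpha$ with $m_0\in T_\lambda P\otimes\mathbb C$ and $m_\alpha\in\mathfrak g_\alpha$. Taking the derivatives of $h$ on $P^\circ$, put*
$$Q_h(v)=|v|^2+2\nabla^2h(m_0,\bar m_0)+\sum_{\langle\alpha,\lambda\rangle\ne0}\frac{1-e^{-2\langle\alpha,\nabla h\rangle}}{\langle\alpha,\lambda\rangle}\,|m_\alpha|^2 .\tag{1.2}$$
*Then, computing in a unitary basis of $L_0(x)$,*
$$\delta_h(\lambda)=\det Q_h\cdot\exp\big(-\operatorname{tr}\tfrac{d}{dt}\big|_{t=0}Q_{th}\big).$$
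*A function $h\in C^\infty(M)^K$ lies in $\mathcal S$ if and only if this expression has a positive infimum on $P^\circ$.*

2. *Let $\mathbb L$ be a Hermitian holomorphic $K$-line bundle with curvature $-i\omega$, on whose sections the Lie derivative is $\mathcal L_\xi=\nabla_{\xi_M}+i\mu^\xi$. Let $\lambda\in P$. Let $\sigma\ne0$ be a holomorphic section of $\mathbb L^k$, $k\ge1$, with $\mathcal L_\zeta\sigma=ik\langle\lambda,\zeta\rangle\sigma$ for all $\zeta$ in a Borel subalgebra containing $\mathfrak t$. Put*
$$u_\varphi(\lambda)=\max_M\big(\tfrac1k\log|\sigma|-\varphi\big).$$
*Then $u_\varphi(\lambda)=u_0(\lambda)+\Lambda(\varphi)(\lambda)$ for all $\varphi\in\mathcal H^K$.*

Such sections exist at every rational point of $P$ [7]. The function $u_\varphi$ is a version of Witt Nyström's Chebyshev transform [27]. For a torus it is the Legendre transform, and $u_\varphi=u_0+h$ is Abreu's $g=g_P+h$.

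Let $s$ denote the Riemannian scalar curvature and $\bar s$ its average. Mabuchi's metric is $\int\dot\varphi^2\,\omega_\varphi^n/n!$. Its geodesic equation is $\ddot\varphi=|\nabla\dot\varphi|^2_{\omega_\varphi}$. The K-energy is defined by $\mathcal M(0)=0$ and $d\mathcal M(\dot\varphi)=-\int\dot\varphi\,(s(\omega_\varphi)-\bar s)\,\omega_\varphi^n/n!$.

**Theorem C.** *Suppose that the action is multiplicity-free.*

1. *$\Lambda$ is an isometry from Mabuchi's metric to the flat metric of $L^2(M,dV)$. Any $\varphi_0,\varphi_1\in\mathcal H^K$ are joined by the smooth geodesic*
$$\varphi_t=\Lambda^{-1}\big((1-t)\Lambda(\varphi_0)+t\Lambda(\varphi_1)\big).$$
2. *For $h\in\mathcal S$,*
$$\mathcal M(\Lambda^{-1}h)=-\int_M\log\delta_h\,dV+\int_M h\,(s(J)-\bar s)\,dV.\tag{1.3}$$
3. *Use (1.2) to write $\log\delta_h=\Phi(\lambda,h_j,h_{jk})$ in affine coordinates on $P^\circ$. Then*
$$s(J_h)=s(J)-\frac1\varpi\sum_{j,k}\partial_j\partial_k\Big(\varpi\frac{\partial\Phi}{\partial h_{jk}}\Big)+\frac1\varpi\sum_j\partial_j\Big(\varpi\frac{\partial\Phi}{\partial h_j}\Big).$$

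The last theorem concerns arbitrary Hamiltonian actions. Its first part extends the geodesic rays of [21] to nonabelian groups. Its second part shows that the hypothesis of Theorems A and C is necessary.

**Theorem D.**

1. *Every $h\in\mathcal A$ generates a smooth geodesic in $\mathcal H^K$ with $\varphi_0=0$ and $\dot\varphi_0=-h$, defined on the open interval $\{t:th\in\mathcal S\}$. If $h=F\circ\mu$ with $F$ smooth, invariant and convex on $\mathfrak k$, this interval contains $[0,\infty)$.*
2. *The action is multiplicity-free if and only if every invariant smooth function is the initial velocity of a smooth geodesic $(\varphi_t)_{|t|<\varepsilon}$ in $\mathcal H^K$ with $\varphi_0=0$, for some $\varepsilon>0$.*

The use of Moser's method follows [1]. The idea of moving a polarization by an imaginary-time flow comes from [26, 12, 17, 23]. Two further ingredients drive the proof. Finite generation of invariant tensors makes the imaginary-time flow converge without any analyticity assumption (§3). A three-lines argument in the Siegel disc gives convexity, although (1.2) is nonlinear in $h$ (Lemma 2.3).

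In §§2–4 the action is an arbitrary Hamiltonian one, unless stated otherwise.

## 2. Linear algebra at a point

**Lemma 2.1.** *Let $h,k\in\mathcal A$ and $x\in M$.*

(a) *There is a unique $\xi_h\in\mathfrak k_x^\perp$ with $X_h(x)=(\xi_h)_M(x)$. The operator $A_h$ given by this choice depends linearly on the 2-jet of $h$ at $x$.*

(b) *If $\tau$ is an invariant tensor field, then $(\mathcal L_{X_h}\tau)_x=A_h\cdot\tau_x$, where $A_h$ acts as a derivation.*

(c) $[A_h,A_k]=0$.

(d) *The eigenvalues of $A_h$ are purely imaginary.*

(e) *The objects in (1.1) do not depend on the choice of $\xi$.*

*Proof.* (a) The flow of $X_h$ preserves all invariant smooth functions, and these separate orbits. Hence $X_h$ is tangent to the orbits, which gives (a). By uniqueness, $\xi_h$ is fixed by the stabilizer $K_x$.

(b) The vector field $Z_h=X_h-(\xi_h)_M$ vanishes at $x$. Differentiating $\iota_{Z_h}\omega=-d(h-\mu^{\xi_h})$ at $x$ shows that $A_hv=[Z_h,\tilde v]_x$ for any extension $\tilde v$ of $v$. Since $\mathcal L_{X_h}\tau=\mathcal L_{Z_h}\tau$, (b) follows.

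(c) The fields $X_h$ and $X_k$ commute with each other and with the action. So $[Z_h,Z_k]=-[\xi_h,\xi_k]_M$. The left side vanishes at $x$, so $[\xi_h,\xi_k]\in\mathfrak k_x$. For $\zeta\in\mathfrak k_x$ we have
$$\langle[\xi_h,\xi_k],\zeta\rangle=\langle\xi_h,[\xi_k,\zeta]\rangle=0.$$
Thus $[\xi_h,\xi_k]=0$ and $[Z_h,Z_k]=0$.

(d) We have $A_h\eta_M(x)=[\xi_h,\eta]_M(x)$. So $A_h$ preserves $\mathfrak k\cdot x$ and has imaginary eigenvalues there. The flow of $Z_h$ preserves the squared distance to the orbit $Kx$. The Hessian of this function at $x$ is an inner product on $T_xM/\mathfrak k\cdot x$, and the operator induced by $A_h$ is skew for it.

(e) Changing $\xi_h$ by an element of $\mathfrak k_x$ replaces $A_h$ by $A_h+C$, where $C$ commutes with $J$ and with $A_h$. Then $e^{iC}L_0=L_0$. Also $\det(e^{2iC}|_{L_0})=e^{\operatorname{tr}(JC)}$, because
$$2i\operatorname{tr}(\Pi C)=\operatorname{tr}(JC)\qquad\text{for all }C\in\mathfrak{sp}(T_xM).\tag{2.1}$$
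This proves (e). ∎

For $A\in\mathfrak{sp}(T_xM)$, the operator $iA$ is self-adjoint for $q$. Moreover $\bar L_0$ is $q$-orthogonal to $L_0$. Hence
$$q(e^{iA}v,e^{iA}w)=q(e^{2iA}v,w)=q(\Pi e^{2iA}v,w)\qquad(v,w\in L_0).\tag{2.2}$$
So $\delta_h(x)$ is real. It is nonzero exactly when $q$ is nondegenerate on $L_h(x)$, and it is positive when $L_h(x)$ is positive.

For $v_t=e^{itA}v$ we also have
$$\tfrac d{dt}q(v_t,v_t)=2\,\omega(Av_t,\bar v_t)=2\operatorname{Hess}_x(h-\mu^\xi)(v_t,\bar v_t).\tag{2.3}$$
Thus $L_h(x)$ is positive whenever this Hessian is positive semidefinite.

**Lemma 2.2.** *Let $h_t$ be a smooth path in $\mathcal A$ with $h_0=0$. Let $J_t$ be a smooth path of invariant almost complex structures with $J_0=J$. Then $T^{1,0}_{J_t}M=L_{h_t}$ for all $t$ if and only if*
$$\dot J_t=-J_t\,\mathcal L_{X_{\dot h_t}}J_t.\tag{2.4}$$

*Proof.* Work at one point and put $C=A_{\dot h_t}$. By Lemma 2.1(b), equation (2.4) reads $\dot J_t+J_t[C,J_t]=0$.

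For $v\in L_0$, let $v_t=e^{iA_{h_t}}v$ and $w_t=(J_t-i)v_t$. Lemma 2.1(c) gives $\dot v_t=iCv_t$. Therefore
$$\dot w_t+J_tCw_t=\big(\dot J_t+J_t[C,J_t]\big)v_t,\qquad w_0=0 .$$
If (2.4) holds, then $w_t\equiv0$. Conversely, suppose that $w_t\equiv0$ for all $v$. Then the real operator on the right kills $T^{1,0}_{J_t}$, so it is zero. ∎

**Lemma 2.3.** *Let $V$ be a real symplectic vector space, let $A\in\mathfrak{sp}(V)$ have purely imaginary eigenvalues, and let $L\subset V_{\mathbb C}$ be a positive Lagrangian.*

(a) *If $e^{iA}L$ is positive, then $e^{zA}L$ is positive for $0\le\operatorname{Im}z\le1$.*

(b) *If $e^{iA}L=L$, then $AL\subset L$.*

*Proof.* Fix a positive Lagrangian $V^+$ and let $V^-=\overline{V^+}$. Give them the norms defined by $q$ and $-q$. A Lagrangian is positive exactly when it is the graph of a map $Z:V^+\to V^-$ with operator norm $\|Z\|<1$. It is positive semidefinite exactly when it is such a graph with $\|Z\|\le1$.

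(a) Suppose first that $A$ is semisimple. Then $e^{\mathbb RA}$ has compact closure, so we may choose $V^+$ to be $A$-invariant. If $L$ is the graph of $Z$, then $e^{zA}L$ is the graph of $Z(z)=e^{zA}Ze^{-zA}$. The norm of $Z(z)$ depends only on $t=\operatorname{Im}z$. The three-lines theorem gives
$$\|Z(z)\|\le\|Z(0)\|^{1-t}\|Z(i)\|^t<1.$$

Otherwise let $A=S+N$ be the Jordan decomposition. Apply the Jacobson–Morozov theorem in the centralizer of $S$ in $\mathfrak{sp}(V)$, which is reductive. It gives $N'$ commuting with $S$ such that $N,N'$ are the standard nilpotent generators of a copy of $\mathfrak{sl}_2(\mathbb R)$. For $\varepsilon>0$, the element $N-\varepsilon N'$ is elliptic in this copy. Hence $A_\varepsilon=S+N-\varepsilon N'$ is semisimple with imaginary eigenvalues.

For small $\varepsilon$, the Lagrangian $e^{iA_\varepsilon}L$ is positive. By the first case, $e^{zA_\varepsilon}L$ is positive on the whole strip. Letting $\varepsilon\to0$, we find that $e^{zA}L$ is positive semidefinite there. It is therefore the graph of a map $Z(z)$ that is holomorphic in the open strip and satisfies $\|Z(z)\|\le1$.

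Near $z=0$ the inequality is strict. Since $\|Z\|$ is subharmonic, the maximum principle makes it strict throughout the open strip. On the two boundary lines positivity holds because $e^{\mathbb RA}$ preserves $q$.

(b) The map $z\mapsto e^{zA}L$ has period $i$. By (a), all its values are positive. So $Z(z)$ is a bounded entire function, and hence constant. ∎

## 3. Smoothness and integrability

We use Malgrange's finiteness theorem (see [24]):

> If $V$ and $W$ are finite-dimensional representations of a compact Lie group $K$, then the smooth equivariant maps $V\to W$ form a finitely generated module over $C^\infty(V)^K$.

Let $E$ be a complexified tensor bundle of $M$. To allow for parameters, fix $d\ge0$ and put $\mathcal R=C^\infty(M\times\mathbb R^d,\mathbb C)^K$. Let $\mathcal E$ be the $\mathcal R$-module of invariant smooth sections of $E$ over $M\times\mathbb R^d$.

**Lemma 3.1.** *The module $\mathcal E$ is finitely generated. If $D:\mathcal E\to\mathcal E$ is $\mathcal R$-linear and $\tau\in\mathcal E$, then*
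$$e^{zD}\tau=\sum_{m\ge0}\frac{z^m}{m!}D^m\tau$$
*converges with all derivatives, locally uniformly on $\mathbb C\times M\times\mathbb R^d$.*

*Proof.* By the Mostow–Palais theorem, $M$ embeds equivariantly in an orthogonal representation $V$. Then $TM$ is an equivariant direct summand of $M\times V$. So $E$ is an equivariant direct summand of $M\times W$ for some representation $W$.

Every element of $\mathcal E$ extends to a smooth map $V\times\mathbb R^d\to W$, and averaging makes the extension equivariant. Restricting Malgrange's generators and projecting them to $E$ gives generators $\tau_1,\dots,\tau_N$ of $\mathcal E$.

Write $D\tau_j=\sum_ia_{ij}\tau_i$ and $\tau=\sum c_j\tau_j$, with coefficients in $\mathcal R$. Then $D^m\tau=\sum_i(a^mc)_i\tau_i$. Hence
$$e^{zD}\tau=\sum_i(e^{za}c)_i\,\tau_i,\tag{3.1}$$
and the exponential series of a smooth matrix converges as claimed. ∎

For $h\in\mathcal A$, the operator $\mathcal L_{X_h}$ is $\mathcal R$-linear, because $X_h$ kills invariant functions. The same holds for a smooth family of such $h$. A family defined on an open subset of $\mathbb R^d$ is handled by a cutoff in the parameter. So the objects constructed below depend smoothly on parameters.

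**Proof of Theorem A(1) and A(2).** We prove these for an arbitrary action, with $h\in\mathcal A$.

*Step 1: $L_h$ is a smooth involutive subbundle.* Let $D=\mathcal L_{X_h}$ act on invariant endomorphism fields, and put $I_z=e^{zD}J$. By Lemma 3.1, $I_z$ is smooth and invariant, and entire in $z$. By Lemma 2.1(b), at each point
$$I_z=e^{zA_h}Je^{-zA_h}.$$
Hence $I_z^2=-1$, and $L_h$ is the $i$-eigenbundle of $I_i$. In particular $L_h$ is smooth and invariant. It is Lagrangian because $e^{iA_h}$ preserves $\omega$.

For real $t$, the equation $\partial_tI_t=\mathcal L_{X_h}I_t$ shows that $I_t$ is the pull-back of $J$ by the flow of $X_h$. So the Nijenhuis tensor of $I_z$ vanishes for real $z$. It is entire in $z$, so it vanishes at $z=i$. Thus $L_h$ is involutive.

*Step 2: $\delta_h$ is smooth.* Let $p=\wedge^n\Pi$ be the projection of $\wedge^nT_{\mathbb C}M$ onto the line $\wedge^nL_0$. On invariant endomorphisms of $\wedge^nT_{\mathbb C}M$, consider the $\mathcal R$-linear operator
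$$\tilde D\tau=(\mathcal L_{X_h}\tau)\,p.$$
At a given point, let $\hat A$ be the derivation of $\wedge^nT_{\mathbb C}M$ induced by $A_h$. Then $p\hat Ap=cp$, where $c=\operatorname{tr}(\Pi A_h)$. If $\tau=\tau p$, it follows that
$$\tilde D\tau=[\hat A,\tau]\,p=(\hat A-c)\tau.$$
By induction, $\tilde D^mp=(\hat A-c)^mp$. Using (2.1),
$$\operatorname{tr}\big(e^{2i\tilde D}p\big)=e^{-2ic}\det\big(\Pi e^{2iA_h}|_{L_0}\big)=\delta_h.$$
The left side is smooth by Lemma 3.1.

*Step 3: $L_h$ is everywhere positive if and only if $h\in\mathcal S$.* One direction follows from (2.2). Conversely, let $\delta_h>0$. Then $q$ is nondegenerate on the smooth bundle $L_h$. Since $M$ is connected, its signature is constant.

At a minimum of $h$ we may take $\xi=0$, and (2.3) shows that $L_h$ is positive there. So it is positive everywhere. By Step 1, it defines a smooth invariant integrable structure $J_h$.

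*Step 4: $\mathcal S$ is open.* Take $d=0$ and $E=\operatorname{End}T_{\mathbb C}M$. The map $\mathcal R^N\to\mathcal E$ given by the generators is a continuous linear surjection of Fréchet spaces, so it is open.

If $h_\nu\to h$, then $\mathcal L_{X_{h_\nu}}\tau_j\to\mathcal L_{X_h}\tau_j$ for each $j$. The matrices in (3.1) can therefore be chosen so that $a_\nu\to a$. Hence $L_{h_\nu}\to L_h$ uniformly. Positivity is an open condition, so $\mathcal S$ is open.

*Step 5: $\mathcal S$ is convex.* Let $h,k\in\mathcal S$. By Lemma 2.1(c),
$$L_{h+t(k-h)}=e^{itA_{k-h}}L_h.$$
By Lemmas 2.1(d) and 2.3(a), this is positive at every point for $0\le t\le1$.

*Step 6: the fibres of $h\mapsto J_h$.* By Lemma 2.1(c), $L_h=L_k$ is equivalent to $e^{iA_{h-k}}L_0=L_0$. By Lemma 2.3(b), this is equivalent to $[A_{h-k},J]=0$. By Lemma 2.1(b), the last condition says that $\mathcal L_{X_{h-k}}J=0$. ∎

## 4. Moser flows and geodesics

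For $\varphi\in\mathcal H^K$, a moment map for $\omega_\varphi$ is given by $\mu_\varphi^\xi=\mu^\xi+d^c\varphi(\xi_M)$. Along a smooth path $\varphi_t$ we take gradients with respect to $\omega_{\varphi_t}$. Then
$$\partial_t\omega_{\varphi_t}=\mathcal L_{\nabla\dot\varphi_t}\omega_{\varphi_t},\qquad \partial_t\mu_{\varphi_t}=d\mu_{\varphi_t}(\nabla\dot\varphi_t).\tag{4.1}$$
The *Moser flow* of the path is the equivariant isotopy $f_t$ generated by $-\nabla\dot\varphi_t$, with $f_0=\mathrm{id}$.

Suppose that $\varphi_0=0$. By (4.1),
$$f_t^*\omega_{\varphi_t}=\omega,\qquad\mu_{\varphi_t}\circ f_t=\mu.\tag{4.2}$$
Put $J_t=f_t^*J$ and $k_t=-\dot\varphi_t\circ f_t$. The generator of $f_t$ pulls back to $Y_t=-J_tX_{k_t}$. Every integrable complex structure $I$ satisfies $\mathcal L_{IX}I=I\mathcal L_XI$. Hence
$$\dot J_t=\mathcal L_{Y_t}J_t=-J_t\,\mathcal L_{X_{k_t}}J_t.\tag{4.3}$$
Also $\dot k_t=-(\ddot\varphi_t-|\nabla\dot\varphi_t|^2)\circ f_t$. So the path is a geodesic exactly when $k_t$ is independent of $t$.

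**Proposition 4.1.** *Let $h\in\mathcal A$. On the open interval $\{t:th\in\mathcal S\}$ there is a smooth path $\varphi_t\in\mathcal H^K$ with $\varphi_0=0$ and $k_t\equiv h$. It depends smoothly on any parameters in $h$.*

*Proof.* Put $J_t=J_{th}$ and $Y_t=-J_tX_h$. Thus $Y_t$ is the gradient of $h$ for the metric $\omega(\cdot,J_t\cdot)$. By Lemma 2.2 and integrability, $\dot J_t=\mathcal L_{Y_t}J_t$. If $\gamma_t$ is the flow of $-Y_t$, it follows that $\gamma_t^*J_t=J$.

Define $\varphi_t=-\int_0^th\circ\gamma_s\,ds$. Then
$$\partial_t\gamma_t^*\omega=-\gamma_t^*\,dd^c_{J_t}h=dd^c\dot\varphi_t.$$
So $\omega_{\varphi_t}=\gamma_t^*\omega$, and $\gamma_t:(M,\omega_{\varphi_t},J)\to(M,\omega,J_t)$ is a Kähler isomorphism. In particular $\varphi_t\in\mathcal H^K$.

The isotopy $\gamma_t^{-1}$ is generated by $\gamma_t^*Y_t=-\nabla\dot\varphi_t$, so it is the Moser flow. Hence $k_t=h$. ∎

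**Proof of Theorem D.** (1) The geodesic is given by Proposition 4.1. If $h=F\circ\mu$, take $\xi=\nabla F(\mu(x))$. Then
$$\operatorname{Hess}_x(h-\mu^\xi)=\nabla^2F(d\mu\,\cdot,d\mu\,\cdot).\tag{4.4}$$
For convex $F$ this is positive semidefinite. By (2.3), $th\in\mathcal S$ for all $t\ge0$.

(2) One implication follows from (1). For the other we use the analyticity of Monge–Ampère leaves [26, 12], which was exploited as an obstruction in [25].

Let $\varphi_t$, $|t|<\varepsilon$, be a smooth geodesic with $k_t\equiv h$, and let $c(s)$ be a trajectory of $X_h$. The map $w(s,t)=f_t(c(s))$ satisfies $\partial_tw=-J\partial_sw$. So $c$ is real-analytic in $(M,J)$.

Suppose that the action is not multiplicity-free. Then there are invariant functions $a,b$ and a point $x$ with $a(x)=b(x)=0$ and $(X_ab)(x)>0$. Let $\chi$ be smooth, zero on $(-\infty,0]$ and positive on $(0,\infty)$. Put $h=(1+\chi(b))\,a$.

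On $\{a=0\}$ we have $X_h=(1+\chi(b))X_a$. So the trajectories of $X_a$ and $X_h$ through $x$ agree for small negative times and differ for small positive times. They cannot both be real-analytic. Hence $-a$ or $-h$ is not the initial velocity of a smooth geodesic. ∎

## 5. The bijection

From now on the action is multiplicity-free. For $\varphi\in\mathcal H^K$, let $f_\varphi$ be the time-one map of the Moser flow of the segment $t\mapsto t\varphi$. Its time-$t$ map is then $f_{t\varphi}$. Define
$$\Lambda(\varphi)=-\int_0^1\varphi\circ f_{t\varphi}\,dt.\tag{5.1}$$
Both $f_\varphi$ and $\Lambda(\varphi)$ depend smoothly on parameters.

All the functions $k_t$ now lie in $\mathcal A$. So (4.3) and Lemma 2.2, applied with $h_t=\int_0^tk_s\,ds$, give
$$\Lambda(\varphi)\in\mathcal S,\qquad f_\varphi^*\omega_\varphi=\omega,\qquad f_\varphi^*J=J_{\Lambda(\varphi)}.\tag{5.2}$$

**Lemma 5.1.** *Let $\psi_s$ be any smooth path in $\mathcal H^K$, with Moser flow $\tilde f_s$. Let $a_s$ be a smooth path of invariant functions. Then*
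$$\partial_s(a_s\circ f_{\psi_s})=\big(a_s'-da_s(\nabla\psi_s')\big)\circ f_{\psi_s},\tag{5.3}$$
$$\partial_s\Lambda(\psi_s)=-\psi_s'\circ f_{\psi_s}=-\psi_s'\circ\tilde f_s\circ f_{\psi_0}.\tag{5.4}$$

*Proof.* Let $W_s$ be the vector field generating $s\mapsto f_{\psi_s}$. Differentiating $\mu_{\psi_s}\circ f_{\psi_s}=\mu$ and using (4.1) gives
$$d\mu_{\psi_s}(W_s+\nabla\psi_s')=0.$$
By (4.2), the action on $(M,\omega_{\psi_s})$ is also multiplicity-free. So at each point $da_s=d\mu^\xi_{\psi_s}$ for some $\xi$, by Lemma 2.1(a). Therefore $da_s(W_s)=-da_s(\nabla\psi_s')$, which is (5.3).

Apply (5.3) in each variable to the family $\Psi=t\psi_s$. This gives
$$\partial_s\big((\partial_t\Psi)\circ f_\Psi\big)=\big(\partial_s\partial_t\Psi-\langle\nabla\partial_s\Psi,\nabla\partial_t\Psi\rangle\big)\circ f_\Psi=\partial_t\big((\partial_s\Psi)\circ f_\Psi\big).$$
Integrating over $0\le t\le1$ gives the first equality in (5.4).

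Finally, let $b$ be invariant and put $a_s=b\circ\tilde f_s^{-1}$. The right side of (5.3) then vanishes, so $b\circ\tilde f_s^{-1}\circ f_{\psi_s}=b\circ f_{\psi_0}$. For each fixed $s$, taking $b=\psi_s'\circ\tilde f_s$ gives the second equality. ∎

**Proof of Theorem A(3).** The Kähler isomorphism is $f_\varphi$, by (5.2).

*Injectivity.* Apply (5.4) to the segment $\psi_s=\psi_0+sv$, where $v=\psi_1-\psi_0$. A critical point $y$ of $v$ is fixed by $\tilde f_s$. So $\Lambda(\psi_1)-\Lambda(\psi_0)$ takes the value $-v(y)$ at $f_{\psi_0}^{-1}(y)$. If $\Lambda(\psi_1)=\Lambda(\psi_0)$, then $\max v=\min v=0$.

*Surjectivity.* Given $h\in\mathcal S$, take the path $\varphi_t$ of Proposition 4.1. By (5.4), $\partial_t\Lambda(\varphi_t)=k_t=h$. Hence $\Lambda(\varphi_1)=h$. This construction of $\Lambda^{-1}(h)$ is smooth in parameters. ∎

**Proof of Theorem A(4).** By (5.2), $J_h=f_\varphi^*J$ for $\varphi=\Lambda^{-1}(h)$. Since $f_\varphi$ is isotopic to the identity, $J_h$ has the same type as $J$.

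Conversely, let $F:(M,J')\to(M,J)$ be an equivariant biholomorphism that preserves $[\omega]$. By the $dd^c$-lemma and averaging, $(F^{-1})^*\omega=\omega_\varphi$ for some $\varphi\in\mathcal H^K$. Then $f_\varphi^{-1}\circ F$ is an equivariant symplectomorphism of $(M,\omega)$ that pulls $J_{\Lambda(\varphi)}$ back to $J'$. ∎

**Proof of Theorem C(1).** Let $\varphi_t$ be a smooth path in $\mathcal H^K$, and put $h_t=\Lambda(\varphi_t)$. By (5.2)–(5.4),
$$\int_M\dot h_t^2\,dV=\int_M\dot\varphi_t^2\,\frac{\omega_{\varphi_t}^n}{n!},\qquad
\ddot h_t=-\big(\ddot\varphi_t-|\nabla\dot\varphi_t|^2\big)\circ f_{\varphi_t}.$$
So $\Lambda$ is an isometry, and geodesics correspond to straight lines. The claim follows because $\mathcal S$ is open and convex and $\Lambda^{-1}$ preserves smooth paths. ∎

## 6. Formulas on the polytope

**Proof of Theorem B(1).** The set $K\cdot P^\circ$ is a locally closed submanifold of $\mathfrak k$, and $h$ defines a smooth invariant function on it. Extend this function to an invariant function $F$ on a tubular neighbourhood, constant along the normal fibres. Then $h=F\circ\mu$ near $x$, and we may take $\xi=\nabla F(\lambda)=\nabla h(\lambda)$.

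Let $R=\nabla^2F(\lambda)$, viewed as a symmetric operator on $\mathfrak k$. Equivariance of $\nabla F$ gives $R[\eta,\lambda]=[\eta,\xi]$ for all $\eta$. So $R$ acts on $\mathfrak g_\alpha$ by the scalar $\langle\alpha,\xi\rangle/\langle\alpha,\lambda\rangle$ whenever $\langle\alpha,\lambda\rangle\ne0$. Being symmetric, $R$ also preserves the centralizer $\mathfrak k_\lambda$.

Put $m=d\mu(v)$. By (4.4), $Av=-(Rm)_M(x)$. Since $d\mu(\eta_M)=[\eta,\lambda]$, we get $d\mu(Av)=\operatorname{ad}_\lambda Rm$. Extending the inner product complex-bilinearly, we obtain
$$\omega(A^jv,\bar v)=\langle R(\operatorname{ad}_\lambda R)^{j-1}m,\bar m\rangle\qquad(j\ge1).$$
Therefore
$$q(e^{2iA}v,v)=|v|^2-i\sum_{j\ge1}\frac{(2i)^j}{j!}\langle R(\operatorname{ad}_\lambda R)^{j-1}m,\bar m\rangle .$$

The component $m_0$ contributes only for $j=1$, where it gives $2\nabla^2h(m_0,\bar m_0)$. On $\mathfrak g_\alpha$ the operator $\operatorname{ad}_\lambda R$ is the scalar $i\langle\alpha,\xi\rangle$. Summing the series gives the coefficient of $|m_\alpha|^2$ in (1.2).

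Thus $Q_h(v)=q(e^{2iA}v,v)$. The formula for $\delta_h$ now follows from (2.1) and (2.2). The last assertion holds because $\delta_h$ is continuous on the compact set $P$. ∎

**Proof of Theorem B(2).** For $0\le t\le1$, the function $U(t)=u_{t\varphi}(\lambda)$ is convex and Lipschitz. If the maximum that defines it is attained at $x_t$, then $-\varphi(x_t)$ is a subgradient of $U$ at $t$.

The Chern connection of the metric $|\cdot|\,e^{-kt\varphi}$ on $\mathbb L^k$ is $\nabla^t=\nabla-2kt\,\partial\varphi$. Since $2\partial\varphi(\xi_M)=i\,d^c\varphi(\xi_M)$, we have
$$\mathcal L_\xi=\nabla^t_{\xi_M}+ik\mu^\xi_{t\varphi}.$$
At the maximum $x_t$ we have $\nabla^t\sigma=0$ and $\sigma\neq0$. So the real functional $\mu_{t\varphi}(x_t)-\lambda$ vanishes on a Borel subalgebra. It then vanishes on the conjugate subalgebra too, and hence is zero.

By (4.2), $x_t\in f_{t\varphi}(\mu^{-1}(\lambda))$. Therefore $U'(t)=-(\varphi\circ f_{t\varphi})(\lambda)$ for almost every $t$. Integrate and compare with (5.1). ∎

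**Example 6.1 (Abreu's theorem).** Let $K$ be a torus, let $J$ be Guillemin's complex structure, and put $G_P=\nabla^2g_P$. In action–angle coordinates,
$$L_0=\{(e,-iG_Pe)\},\qquad L_h=\{(e,-i(G_P+\nabla^2h)e)\},$$
and
$$\delta_h=\det\big(I+G_P^{-1}\nabla^2h\big)\,\exp\big(-\operatorname{tr}(G_P^{-1}\nabla^2h)\big).$$
The matrix $G_P^{-1}$ is smooth on $P$, and $\det G_P\cdot\prod\ell_r$ is smooth and positive on $P$. So $\delta_h>0$ is exactly Abreu's determinant condition, and Theorem A specializes to his theorem. It also shows that his positivity hypothesis on the Hessian is redundant.

**Example 6.2 (flag manifolds).** Let $M$ be the manifold of Hermitian matrices with eigenvalues $\nu_1>\dots>\nu_{r+1}$, and let $K=U(r)$. The moment map is the upper left $r\times r$ block. The action is multiplicity-free, with $P=\prod_j[\nu_{j+1},\nu_j]$.

Let $x\in M$ have upper left block $\operatorname{diag}(\lambda)$ with $\lambda\in P^\circ$, and let $w_a$ be unit eigenvectors of $x$. Then $L_0(x)$ consists of the matrices $v=\sum_{a<b}c_{ab}\,w_bw_a^*$, and (1.2) becomes
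$$Q_h(v)=\sum_{a<b}\frac{|c_{ab}|^2}{\nu_a-\nu_b}+2\sum_{j,k\le r}h_{jk}\,v_{jj}\overline{v_{kk}}+\sum_{\substack{j,k\le r\\ j\ne k}}\frac{1-e^{-2(h_j-h_k)}}{\lambda_j-\lambda_k}\,|v_{jk}|^2 .$$
By Theorems A and B, this form describes all $U(r)$-invariant Kähler metrics in the class $[\omega]$.

Already for $r=2$ this variety is not horosymmetric. Its generic stabilizer in $GL_2(\mathbb C)$ is conjugate to $\{\operatorname{diag}(1,t)\}$. This group contains no nontrivial unipotent element, and its Lie algebra is not the fixed algebra of an involution of $\mathfrak{gl}_2$.

## 7. K-energy and scalar curvature

**Proof of Theorem C(2).** Fix $h\in\mathcal S$. For $0\le t\le1$, put $J_t=J_{th}$ and $B_t=\mathcal L_{X_h}J_t$.

At a given point let $A=A_h$, so that $B_t=[A,J_t]$. By (2.2), $\det(\Pi e^{2itA}|_{L_0})$ is the Gram determinant of the vectors $e^{itA}v_a$, where $(v_a)$ is a unitary basis of $L_0$. Its logarithmic derivative is $2i\operatorname{tr}(\Pi_tA)=\operatorname{tr}(J_tA)$, where $\Pi_t=\frac12(1-iJ_t)$. Hence
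$$\partial_t\log\delta_{th}=\operatorname{tr}\big((J_t-J)A\big).$$
So $\log\delta_{th}$ and its first derivative vanish at $t=0$. By (2.4),
$$\partial_t^2\log\delta_{th}=-\operatorname{tr}\big(J_tAJ_tA+A^2\big)=-\tfrac12\operatorname{tr}B_t^2.\tag{7.1}$$

Next we repeat the computation behind the Fujiki–Donaldson moment map picture. For $g_t=\omega(\cdot,J_t\cdot)$ we have $\dot g_t=-g_t(\cdot,B_t\cdot)$. Let $H_t$ be the Hessian endomorphism of $h$ for $g_t$. Since $J_t$ is parallel,
$$B_t=-(H_t+J_tH_tJ_t).$$
This is $-2$ times the part of $H_t$ that anticommutes with $J_t$. So $\dot g_t$ is trace-free and orthogonal to the Ricci tensor. The standard variation formula for the scalar curvature then reduces to $\dot s=\nabla^a\nabla^b\dot g_{ab}$. Integrating by parts,
$$\partial_t\int_Mh\,s(J_t)\,dV=-\int_M\operatorname{tr}(H_tB_t)\,dV=\tfrac12\int_M\operatorname{tr}B_t^2\,dV.\tag{7.2}$$

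By (5.2) and (5.4),
$$\partial_t\,\mathcal M(\Lambda^{-1}(th))=\int_Mh\,(s(J_t)-\bar s)\,dV.$$
Now replace $h$ by $th$ in (1.3). The two sides have the same value and the same first derivative at $t=0$. By (7.1) and (7.2), they have the same second derivative for all $t$. So they are equal. ∎

**Proof of Theorem C(3).** Let $k\in C_c^\infty(P^\circ)\subset C^\infty(M)^K$. By (5.2) and (5.4), the derivative of $\mathcal M\circ\Lambda^{-1}$ at $h$ in the direction $k$ is $\int k\,(s(J_h)-\bar s)\,dV$. Comparing with the derivative of (1.3) gives
$$\int_Pk\,\big(s(J_h)-s(J)\big)\,\varpi\,d\lambda=-\int_P\Big(\sum_{j,l}\frac{\partial\Phi}{\partial h_{jl}}k_{jl}+\sum_j\frac{\partial\Phi}{\partial h_j}k_j\Big)\varpi\,d\lambda .$$
Integration by parts gives the formula, since $k$ is arbitrary. ∎
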